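\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\RM}{\mathbb{R}}
\newcommand{\CM}{\mathbb{C}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}

\newtheorem{epr}{Proposition}[section]
\newtheorem{ath}[epr]{Theorem}
\newtheorem{elem}[epr]{Lemma}
\newtheorem{ecor}[epr]{Corollary}
\theoremstyle{definition}
\newtheorem{ede}[epr]{Definition}
\newtheorem{ere}[epr]{Remark}
\newtheorem{exe}[epr]{Example}

\title{Even Clifford structures with closed fundamental form}
\author{Claude}
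\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An even Clifford structure of rank $r$ on an $n$-dimensional Riemannian manifold has a {\em fundamental $4$-form}, which for $r=3$ is the Kraines form. For $r\ge5$ we prove that the structure is parallel as soon as this form is closed, unless $(r,n)$ is one of twelve pairs, all with $r\le17$ and $n\le256$. For each of these pairs we give a non-parallel structure with closed fundamental form. Outside the twelve pairs, the classification of Moroianu and Semmelmann thus holds under the sole assumption that one $4$-form is closed. This extends Swann's theorem on quaternion-K\"ahler manifolds to higher rank.

\bigskip
\noindent 2020 {\it Mathematics Subject Classification}: Primary 53C26, 53C10, 53C35, 53C15.

\medskip
\noindent{\it Keywords:} Clifford structure, fundamental form, intrinsic torsion, symmetric spaces.
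\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to replace parallelism, in the classification of even Clifford structures, by the closedness of a single differential form, and to find all ranks and dimensions in which this can be done.

An even Clifford structure of rank $r$ on $(M^n,g)$ makes $TM$ a module over the even Clifford algebra bundle of a rank $r$ Euclidean bundle. Locally it is given by almost Hermitian structures $J_{ij}$, $1\le i<j\le r$. Their K\"ahler forms $\om_{ij}$ combine into the global $4$-form
$$\Omega=\sum_{i<j}\om_{ij}\wedge\om_{ij}.$$
Moroianu and Semmelmann \cite{MS} introduced these structures and classified the complete simply connected manifolds on which they are parallel. A parallel structure has $d\Omega=0$, and we study the converse.

The answer is known in low rank. For $r=2$ the converse fails, because of strictly almost K\"ahler manifolds. For $r=3$, Swann \cite{Sw} proved it in dimensions $n\ge12$, and Salamon \cite{Sa} found a counterexample in dimension $8$; more were constructed by Conti and Madsen \cite{CM}. The case $(r,n)=(7,8)$ is the theorem of Fern\'andez \cite{Fe} on closed Cayley forms. Bryant \cite{Br} formulated the general question for $G$-structures through the notion of a strongly admissible group.

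In higher rank, $\Omega$ has been computed in several low-dimensional cases by Parton, Piccinni and Boydon \cite{PP}, \cite{BP}. The closest extension of \cite{MS} that we know of is due to Hadfield and Moroianu \cite{HM}. They assume that the structure is parallel for a Weyl connection, and show that this connection is closed outside a few low-dimensional cases. Their hypothesis still prescribes the whole intrinsic torsion in terms of one $1$-form.

Our main result is Theorem \ref{main}: {\em for $r\ge5$, the equation $d\Omega=0$ forces the structure to be parallel if and only if $(r,n)$ does not belong to}
\begin{equation}\label{exc}
\begin{split}
\cE=\{&(5,8),\ (6,8),\ (6,16),\ (8,16),\ (8,24),\ (9,16),\ (9,32),\\
&(10,32),\ (12,64),\ (16,128),\ (16,256),\ (17,256)\}.
\end{split}
\end{equation}
The statement is local. It has no exception for $n>256$, nor in the ranks $7$, $11$, $13$, $14$, $15$ and $r\ge18$. The resulting classification is Corollary \ref{class}. The set $\cE$ contains the pairs belonging to the four Rosenfeld planes. We do not decide here whether invariant forms of higher degree can take the place of $\Omega$ in those cases.

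The proof rests on a division lemma for families of K\"ahler forms. It is obtained from their Lefschetz operators, which also appear in \cite{HM}, by a Laplacian computation in the manner of Kostant \cite{Ko}. A Casimir estimate shows that the lemma applies to all but finitely many pairs. For most of the remaining ones, a Jacobi identity rewrites $\Omega$ as a shorter sum of squares. We then reduce to Hitchin's lemma on closed hyper-K\"ahler triples \cite{Hi}. The pair $(15,128)$ behaves differently: $d\Omega=0$ leaves one component of the intrinsic torsion undetermined, and a second differentiation is needed to show that it vanishes. This is done in the Appendix.

\section{The fundamental form}

We use the definitions of \cite{MS}, projective structures included. Manifolds are connected, and $r\ge5$ unless otherwise stated. A local orthonormal frame of the Clifford bundle gives orthogonal almost complex structures $J_{ij}=-J_{ji}$, $i\ne j$, such that
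$$J_{ij}J_{ik}=J_{jk},\qquad J_{ij}J_{kl}=J_{kl}J_{ij}\qquad\text{for distinct }i,j,k,l.$$
They span a bundle of Lie algebras isomorphic to $\so(r)$. Since derivations of $\so(r)$ are inner, the structure is parallel exactly when the Levi-Civita connection $\nabla$ preserves this bundle.

The dimension $n$ is a multiple of the dimension $N_0(r)$ of an irreducible $\Cl^0_r$-module, which is unique unless $4$ divides $r$. One has $N_0(r)=8,8,8,8,16,32,64,64$ for $r=5,\dots,12$, and $N_0(r+8)=16N_0(r)$. An even Clifford monomial of degree strictly between $0$ and $r$ anti-commutes with some $J_{kl}$, so it has trace zero. The skew-symmetric volume element in rank $6$ has trace zero too.

We identify vectors with $1$-forms, and a skew-symmetric endomorphism $J$ with the $2$-form $\om_J=g(J\cdot,\cdot)$.

\begin{ede}
The {\em fundamental form} of an even Clifford structure is $\Omega=\sum_{i<j}\om_{ij}^2$, where $\om_{ij}=\om_{J_{ij}}$.
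\end{ede}

Locally there are orthonormal frames $(e_a)$ of $TM$ in which all $J_{ij}$ are constant. Such a frame identifies each tangent space with a fixed module $V$. Let $\fk\subset\so(V)$ be the span of the $J_{ij}$, and let $\fg$ be its normalizer, the sum of $\fk$ and of its centralizer. Write $\nabla=d+A$, where $A$ takes values in $V^*\otimes\so(V)$. The structure is parallel if and only if $A$ takes values in $V^*\otimes\fg$.

Put $\tau(X,Y)=A_XY-A_YX$ and $A(X;Y,Z)=\la A_XY,Z\ra$. The map $A\mapsto\tau$ is a bijection onto $\Lambda^2V^*\otimes V$, with
\begin{equation}\label{kos}
2A(X;Y,Z)=\la\tau(X,Y),Z\ra-\la\tau(Y,Z),X\ra+\la\tau(Z,X),Y\ra.
\end{equation}
For a form $\phi$ with constant coefficients, $d\phi$ equals
\begin{equation}\label{act}
A\cdot\phi:=\sum_ae_a\wedge A_{e_a}\phi=-\sum_a\la\tau,e_a\ra\wedge\iota_{e_a}\phi.
\end{equation}
In particular $\beta_J:=A\cdot\om_J$ is given by
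\begin{equation}\label{beta}
\beta_J(X,Y,Z)=\cyc\la[A_X,J]Y,Z\ra=\cyc\la\tau(X,Y),JZ\ra.
\end{equation}
Thus $\beta_J$ {\em vanishes on the kernel of $J$}, also when $J$ is complex.

For an orthogonal complex structure $K$, let $V_K\subset V_\CM$ be its $\sqrt{-1}$-eigenspace. Part (iii) below is the pointwise form of Hitchin's lemma \cite{Hi}.

\begin{elem}\label{hit}
Let $K$ be an orthogonal complex structure on $V$.
\begin{enumerate}
\item[(i)] If $\beta_K=0$, then $A(\bar X;Y,Z)=0$ and $\cyc A(X;Y,Z)=0$ for all $X,Y,Z\in V_K$.
\item[(ii)] If $K=IJ$ for anti-commuting orthogonal complex structures $I,J$ with $\beta_I=\beta_J=0$, then $A(X;Y,Z)=0$ for all $X,Y,Z\in V_K$.
\item[(iii)] If moreover $\beta_K=0$, then every $A_X$ commutes with $I$, $J$ and $K$.
\end{enumerate}
\end{elem}

\begin{proof}
The first expression in \eqref{beta} gives (i). The endomorphism $L=I-\sqrt{-1}J$ kills $V_K$ and maps $\overline{V_K}$ onto $V_K$. The second expression therefore gives $0=\beta_L(X,Y,\bar Z)=\la\tau(X,Y),L\bar Z\ra$, and (ii) follows from \eqref{kos}. By (i) and (ii), no $A_X$ has a component of type $(2,0)$ for $K$. Permuting $I,J,K$ cyclically proves (iii).
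\end{proof}

Let $\mathfrak h\oplus V$ be the Cartan decomposition of a symmetric space of compact type, and $(h_a)$ a basis of $\mathfrak h$ which is orthonormal for an invariant scalar product on $\mathfrak h\oplus V$. The Jacobi identity on $V$ reads $\sum_a\om_{h_a}^2=0$. Applying this to the Grassmannians and the Rosenfeld planes of \cite[Table 2]{MS}, we get
\begin{equation}\label{jac}
\Omega=\begin{cases}
0&\text{for }(8,8),\ (9,16),\ (16,128),\\
-c\,\om_0^2&\text{for }(6,8),\ (10,32),\text{ and }(8,16)\text{ with }V=\RM^8\otimes\RM^2,\\
-c'\,\Omega_Q&\text{for }(5,8),\ (12,64),\\
-c\,\om_0^2-c'\,\Omega_Q&\text{for }(6,16).
\end{cases}
\end{equation}
Here $c,c'>0$ and $\Omega_Q=\om_I^2+\om_J^2+\om_K^2$. The complex structure $J_0$, with K\"ahler form $\om_0$, and the quaternionic triple $I,J,K$, whichever are present, span the centralizer of $\fk$.

We now construct non-parallel structures with $d\Omega=0$ for all pairs in $\cE$. By \cite[Theorem 2.9 and Proposition 2.10]{MS}, a complete simply connected manifold of dimension $n\ne8$ with a parallel structure of rank $r\ge5$ is either flat or Einstein with non-zero scalar curvature.

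\begin{exe}\label{ex1}
{\em The pairs $(8,16)$, $(9,16)$, $(9,32)$, $(16,128)$, $(16,256)$, $(17,256)$.} In each case $V=V_1\oplus V_2$ with $\Omega$ of bidegree $(2,2)$. For $(9,16)$ and $(16,128)$ take $V_2=0$. For $(8,16)$, $(9,32)$ and $(16,256)$ take two irreducible submodules, on each of which $\Omega$ vanishes by \eqref{jac}. For $(17,256)$ take the two irreducible $\Cl^0_{16}$-submodules, and note that $\om_{i,17}$ has bidegree $(1,1)$.

Let $x,y$ be orthonormal coordinates on $V_1,V_2$, and let $f$ be a compactly supported function with a non-degenerate maximum. The structure on $\RM^n$ defined by the coframe $(e^fdx,e^{-f}dy)$ has a constant fundamental form. Its metric is flat outside a compact set but not at the maximum of $f$, so the structure is not parallel.
\end{exe}

\begin{exe}
{\em The pairs $(10,32)$ and $(12,64)$.} On flat $\RM^n$, conjugate the constant structure by a map to $\mathrm U(16)$, respectively $\Sp(16)$. By \eqref{jac} this does not change $\Omega$. These groups do not normalize $\fk$, so the map can be chosen to make the new subbundle non-constant.
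\end{exe}

\begin{exe}
{\em The pair $(8,24)$.} Take $V=\RM^8\otimes\RM^3$, with orthonormal basis $e_i^\alpha$, and let $\fk$ act on $\RM^8$. The Jacobi identity for $\SO(11)/\SO(8)\times\SO(3)$ shows that $\Omega$ is a multiple of $\sum_{\alpha<\beta}(\sum_ie_i^\alpha\wedge e_i^\beta)^2$. On $S^3\times\RM^{21}$, let $(e_1^\alpha)$ be a left-invariant orthonormal coframe of $S^3$, and let the other $e_i^\alpha$ be coordinate differentials. All forms $e_i^\alpha\wedge e_i^\beta$ are closed, but the metric is not Einstein.
\end{exe}

\begin{exe}\label{ex4}
{\em The pairs $(5,8)$, $(6,8)$ and $(6,16)$.} In these cases $\fk$ is the derived algebra of the centralizer of $\{I,J,K\}$, $\{J_0\}$ and $\{I,J,K,J_0\}$ respectively. By \eqref{jac}, Salamon's closed non-parallel quaternionic $4$-form \cite{Sa} settles $(5,8)$. Nurowski and Przanowski \cite{NP} found a hyper-K\"ahler $4$-manifold $N$ with an almost K\"ahler, non-K\"ahler structure $J_0$ of the opposite orientation; thus $J_0$ commutes with $I,J,K$. Taking products with constant structures gives $d\Omega=0$ on $N\times\RM^4$ and $N\times\RM^{12}$. These structures are not parallel, since $J_0$ spans the centre of the centralizer of $\fk$.
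\end{exe}

\section{Closed fundamental forms}

In this section we solve the linear equation $A\cdot\Omega=0$. We first show that the forms $\beta_J$ lie in the ideal generated by a suitable family of K\"ahler forms. We then remove them by subtracting from $A$ an element of $V^*\otimes\fg$, and conclude case by case.

\subsection{A division lemma}

A {\em system} on an $n$-dimensional Euclidean space $V$ is a family $(J_a)$ of orthogonal complex structures such that $J_aJ_b=\ep_{ab}J_bJ_a$ with $\ep_{ab}=\pm1$, and $\mathrm{tr}(J_aJ_b)=0$ for $a\ne b$. We denote by $\kappa$ the largest eigenvalue of the symmetric matrix $\ep=(\ep_{ab})$. Passing to a subfamily does not increase $\kappa$.

\begin{elem}\label{div}
Let $p\in\{1,2,3\}$ and $n>2p\kappa$. If $p$-forms $\beta_a$ satisfy $\sum_a\om_a\wedge\beta_a=0$, then $\beta_a=\sum_b\alpha_{ab}\wedge\om_b$ for some $(p-2)$-forms $\alpha_{ab}=-\alpha_{ba}$. For $p=1$ this means that all $\beta_a$ vanish.
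\end{elem}

\begin{proof}
Call the families in the conclusion {\em trivial}. They satisfy the relation, so we may assume that $\beta=(\beta_a)$ is orthogonal to them. If $\Lambda_a$ is the adjoint of $L_a=\om_a\wedge$, this means that $\Lambda_b\beta_a=\Lambda_a\beta_b$.

The commutator $[\Lambda_b,L_a]$ is the sum of a scalar and of a derivation. Evaluating it on $0$-forms and $1$-forms shows that the scalar is $\frac n2\delta_{ab}$ and that the derivation extends $J_aJ_b$. View $p$-forms as elements of $V^{\otimes p}$, and let a superscript $(s)$ indicate the action on the $s$-th factor. Then
$$0=\Big|\sum_aL_a\beta_a\Big|^2=\sum_{a,b}|\Lambda_b\beta_a|^2+\frac n2|\beta|^2+\sum_{s=1}^p\sum_{a,b}\la(J_aJ_b)^{(s)}\beta_a,\beta_b\ra.$$
Let $D_s$ be the isometry $(\eta_a)\mapsto(J_a^{(s)}\eta_a)$. Since $J_aJ_bJ_a=-\ep_{ab}J_b$, we obtain
\begin{equation}\label{ineq}
\frac n2|\beta|^2\le\sum_{s=1}^p\la D_s\ep D_s^{-1}\beta,\beta\ra.
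\end{equation}
The right-hand side is at most $p\kappa|\beta|^2$, so $\beta=0$.
\end{proof}

Our systems will be indexed by the edges of a graph, with $\ep_{ab}=-1$ exactly when $a\ne b$ share a vertex. If $H$ is the vertex-edge incidence matrix and $\mathbf 1$ is the matrix with all entries $1$, then
\begin{equation}\label{inc}
\ep=\mathbf 1+4-2H^tH.
\end{equation}
In particular $\la\ep v,v\ra\le4|v|^2$ whenever the entries of $v$ have sum zero.

For the complete graph on $r$ vertices, $\ep$ and $\mathbf 1-\ep$ have three common eigenspaces, of dimensions $1$, $r-1$ and $r(r-3)/2$. The respective eigenvalues are
\begin{equation}\label{spec}
\ep:\ \ \tfrac12(r^2-9r+16),\ \ 8-2r,\ \ 4;\qquad\quad\mathbf 1-\ep:\ \ 4r-8,\ \ 2r-8,\ \ -4.
\end{equation}
For this graph, equivariance improves the bound of Lemma \ref{div} to the range
\begin{equation}\label{range}
r\ge8\ \text{ and }\ n>2(r-2)(r-6),\qquad\text{or}\qquad5\le r\le7\ \text{ and }\ n\ge24.
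\end{equation}

\begin{epr}\label{cas}
Let $A\cdot\Omega=0$. Assume that \eqref{range} holds, or that $(r,n)=(5,16)$ and $A$ has no component of highest weight $(\frac32,\frac32)$ under $\fk$. Then the family $\beta_{ij}=A\cdot\om_{ij}$, $i<j$, is trivial.
\end{epr}

\begin{proof}
We have $\sum\om_{ij}\wedge\beta_{ij}=0$. Let $\beta\in\fk\otimes\Lambda^3V$ be the component of this family orthogonal to the trivial ones, and suppose that $\beta\ne0$. Put $C=\sum_{s=1}^3D_s(\mathbf 1-\ep)D_s^{-1}$. Comparing the eigenvalues in \eqref{spec} gives $\ep\le4+\frac{r-8}8(\mathbf 1-\ep+4)$. Thus \eqref{ineq} yields
\begin{equation}\label{ineq2}
\frac n2\le12+\frac{r-8}8\,(\bar C+12),\qquad\bar C:=\frac{\la C\beta,\beta\ra}{|\beta|^2}.
\end{equation}

Now $(C\beta)_b=\sum_{s,a}[J_a,J_b]^{(s)}\beta_a$, that is, $C=\sum_c\mathrm{ad}(J_c)\otimes J_c$. The Casimir operator $-\frac14\sum_cJ_c^2$ acts on the module $V_\lambda$ of highest weight $\lambda$ by $q(\lambda)=\la\lambda,\lambda+2\rho\ra$, and on $\fk$ by $2(r-2)$. Here weights are written in the standard orthonormal coordinates, and $\rho_i=r/2-i$. On a summand $V_\mu\subset\fk\otimes V_\lambda$ we therefore have
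$$C=4(r-2)+2\big(q(\lambda)-q(\mu)\big).$$

The map $A\mapsto\beta$ is equivariant. So only those summands matter for which both $\lambda$ and $\mu$ occur in $V^{\otimes3}$, and their coordinates are at most $3/2$ in absolute value. The difference $\nu=\mu-\lambda$ is zero or a root, and
$$q(\mu)-q(\lambda)=2\la\mu+\rho,\nu\ra-|\nu|^2.$$
This is at most $2(\mu_1+\mu_2+r-3)-2\le2r-2$ if $\nu$ is long, and at most $r$ if $\nu$ is short. The same bounds hold with $\lambda$ and $\mu$ exchanged. Hence $-4\le\bar C\le8r-12$.

For $r\ge8$, \eqref{ineq2} now gives $n/2\le(r-2)(r-6)$. For $r\le7$ it gives $n/2\le r+4\le11$. Both contradict \eqref{range}. If $r=5$ and $\mu\ne(\frac32,\frac32)$, then $q(\mu)-q(\lambda)\le6$. In this case $\bar C\ge0$ and $n\le15$, again a contradiction.
\end{proof}

\subsection{Reduction to closed K\"ahler forms}

The pairs outside $\cE$ which do not satisfy \eqref{range} are $(5,16)$, $(7,8)$, $(8,8)$ and the six pairs of Table 1. We consider two situations.

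\smallskip
(A) The hypotheses of Proposition \ref{cas} hold. Then $\Gamma$ denotes the complete graph on $\{1,\dots,r\}$, and we put $R=r$ and $w_a=1$.

\smallskip
(B) The pair $(r,n)$ appears in Table 1. Since $4$ does not divide $r$, the module $V$ is the restriction of a $\Cl^0_R$-module occurring in \eqref{jac}. Put $T=\{r+1,\dots,R\}$. Let $\Gamma$ consist of the edges $ij$ on $\{1,\dots,R\}$ which meet $T$, together with a separate component $\Gamma_0$, which carries $J_0$ or $I,J,K$. By \eqref{jac},
$$\Omega=-\sum_{a\in\Gamma}w_a\,\om_a^2,$$
where $w_a>0$ is constant on $\Gamma_0$ and equals $1$ elsewhere.

\medskip
\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
$(r,n)$&$R$&$\Gamma_0$&bound for $\kappa$\\ \hline\hline
$(7,16)$&$8$&one edge&$2$\\ \hline
$(10,64)$, $(11,64)$&$12$&a triangle&$8$\\ \hline
$(13,128)$, $(14,128)$, $(15,128)$&$16$&empty&$12$\\ \hline
\end{tabular}

\smallskip
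Table 1. Auxiliary systems
\end{center}
\medskip

It suffices to check the last column for $r=7,10,13$, as the other graphs are subgraphs of these. Divide the edges into classes: one end in $T$, two ends in $T$, and $\Gamma_0$. On vectors which are constant on each non-empty class, $\ep$ acts respectively by
$$\begin{pmatrix}-5&1\\7&1\end{pmatrix},\qquad
\begin{pmatrix}0&-1&3\\-20&1&3\\20&1&-1\end{pmatrix},\qquad
\begin{pmatrix}11&-1\\-13&-1\end{pmatrix}.$$
The spectra are $\{2,-6\}$, $\{8,2,-10\}$ and $\{12,-2\}$. On the orthogonal complement, $\ep\le4$ by \eqref{inc}, and $\ep=2$ when $r=7$.

Thus $n>6\kappa$ in (B), and Lemma \ref{div} applies to the forms $w_a\beta_a$. In both situations, $A\cdot\Omega=0$ therefore implies
\begin{equation}\label{alpha}
\beta_a=\sum_{b\in\Gamma}\alpha(a,b)\wedge\om_b,\qquad w_a\alpha(a,b)=-w_b\alpha(b,a).
\end{equation}
We let $\alpha(ij,kl)$ change sign when either edge is reversed, and set $\alpha(a,b)=0$ if $b$ is not an edge.

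\begin{epr}\label{red}
In the situations {\rm(A)} and {\rm(B)}, if $A\cdot\Omega=0$, then there is $B\in V^*\otimes\fg$ such that $(A-B)\cdot\om_a=0$ for all $a\in\Gamma$.
\end{epr}

\begin{proof}
{\bf Step 1.} {\em If $a,b$ are disjoint edges, then $\alpha(a,b)=0$.}

The product $\sigma=J_aJ_b$ is a traceless symmetric involution. Its eigenspaces $U=\ker(J_b-\zeta J_a)$, $\zeta=\pm1$, have dimension $n/2$. By \eqref{beta} and \eqref{alpha},
\begin{equation}\label{res}
\sum_c\big(\alpha(b,c)-\zeta\alpha(a,c)\big)\wedge\om_c=0\quad\text{on }U.
\end{equation}
If $J_c$ anti-commutes with $\sigma$, then $\om_c$ vanishes on $U$. The other $J_c$ preserve $U$. Two of them agree up to sign on $U$ when $J_d=\pm J_c\sigma$, and we keep one of each such pair. The coefficient of $\om_a=\zeta\om_b$ in \eqref{res} is then $\alpha(b,a)-\alpha(a,b)$.

Suppose first that $r\ne8$. For distinct remaining edges $c,d$, both $J_cJ_d$ and $J_cJ_d\sigma$ are traceless, so we have a system on $U$. It satisfies $\kappa<n/4$. In (B) this follows from Table 1, and in the range \eqref{range} from \eqref{spec}. For $(5,16)$ the system is a triangle, with $\kappa=2$. By Lemma \ref{div} with $p=1$, the coefficient of $\om_a$ vanishes on $U$.

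If $r=8$, the volume element splits $U$ as $U^+\oplus U^-$, where we may assume $\dim U^+\ge n/4\ge8$. On $U^+$ the remaining structures reduce, up to sign, to two commuting triangles, for which $\kappa=2$. So the coefficient of $\om_a$ vanishes on $U^+$. Evaluating \eqref{res} on one vector of $U^-$ and two vectors of $U^+$ shows that it also vanishes on $U^-$.

Using both values of $\zeta$, we get $\alpha(a,b)=\alpha(b,a)$. As the weights are positive, \eqref{alpha} gives $\alpha(a,b)=0$.

\smallskip
{\bf Step 2.} {\em If $kj$ and $kl$ are distinct edges outside $\Gamma_0$, then $\alpha(kj,xj)=\alpha(kl,xl)$ for all $x\in\{1,\dots,R\}\setminus\{j,k,l\}$.}

Let $U=\ker(J_{jl}-\zeta)\subset V_\CM$, with $\zeta=\pm\sqrt{-1}$. On $U$ we have $J_{xl}=-\zeta J_{xj}$ for all $x\ne j,l$. We first claim that, for $1$-forms $\phi_x$ on $U$,
\begin{equation}\label{lin}
\sum_{x\ne j,l}\phi_x\wedge\om_{xj}=0\ \text{ on }U\quad\Longrightarrow\quad\phi_x=0\ \text{ for all }x.
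\end{equation}
Extend all forms by zero on $\bar U$. The relation becomes $\sum_x\phi_x\wedge(\om_{xj}+\zeta\om_{xl})=0$ on $V_\CM$. The system $(J_{xj},J_{xl})_x$ has $\kappa\le4$ by \eqref{inc}, because the rows of its matrix $\ep$ have sum zero. Since $n\ge16$, Lemma \ref{div} proves \eqref{lin}.

Now $\beta_{kl}+\zeta\beta_{kj}$ vanishes on $U$. So does $\om_c$ whenever $J_c$ commutes with $J_{jl}$, since $U$ is isotropic. By \eqref{alpha} and \eqref{lin},
$$\alpha(kl,xj)+\zeta\alpha(kj,xj)-\zeta\alpha(kl,xl)+\alpha(kj,xl)=0\quad\text{on }U.$$
For $x\ne k$ the outer terms vanish by Step 1. Both values of $\zeta$ together give the assertion.

\smallskip
{\bf Step 3.} For distinct vertices $k,x$ in the same component of $\Gamma$, put $\eta_{kx}=\alpha(kj,xj)$, where $j\ne x$ is a neighbour of $k$. Put $\eta_{kx}=0$ if there is no such $j$. This is well defined by Step 2, and $\eta_{kx}=-\eta_{xk}$ whenever $k$ and $x$ have a common neighbour.

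In (B), if $k\in T$ and $x\le r$, the choice $j\le r$ shows that $\eta_{kx}=0$, and hence $\eta_{xk}=0$. Thus $\eta$ is skew-symmetric, and $B=\frac12\sum_{k<x}\eta_{kx}\otimes J_{kx}$ lies in $V^*\otimes\fg$. From $[J_{kx},J_{kj}]=2J_{xj}$ and Step 1 we obtain
\begin{equation}\label{rot}
B\cdot\om_{kj}=\sum_{x\ne j,k}(\eta_{kx}\wedge\om_{xj}+\eta_{jx}\wedge\om_{kx})=\beta_{kj}.\qedhere
\end{equation}
\end{proof}

\subsection{The classification}\label{cla}

Assume that $(r,n)\notin\cE$ and $d\Omega=0$. We show that $A$ takes values in $V^*\otimes\fg$.

\smallskip\noindent$\bullet$ {\em The range \eqref{range} and the pairs $(10,64)$, $(13,128)$, $(14,128)$.} Every edge of $\Gamma$ lies in a triangle. By Proposition \ref{red} and Lemma \ref{hit} (iii), $A-B$ commutes with all $J_a$, hence with $\fk$.

\smallskip\noindent$\bullet$ {\em The pair $(5,16)$.} Here $V_\CM=\CM^4\otimes\CM^4$ and $\fg=\fk\oplus\fk'$. The algebra $\fk'\simeq\so(5)$ defines a second rank $5$ structure with the same normalizer. Its fundamental form is $-\Omega$, by the Jacobi identity for $\Sp(4)/\Sp(2)\times\Sp(2)$.

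The solutions of $A\cdot\Omega=0$ form a $\fg$-module. No irreducible summand has highest weight $(\frac32,\frac32)$ for both $\fk$ and $\fk'$, because $S^3\CM^4\otimes S^3\CM^4$ occurs in $V_\CM^{\otimes3}$ only inside $S^3V_\CM$. The previous argument therefore applies to each summand, with either $\fk$ or $\fk'$.

\smallskip\noindent$\bullet$ {\em The pairs $(7,8)$ and $(8,8)$.} In the first case $\Omega$ is a non-zero multiple of the Cayley form \cite{PP}, and a closed Cayley form is parallel \cite{Fe}. In the second case $\fg=\so(V)$.

\smallskip
In the three remaining cases $R=r+1$. Write $J_i=J_{iR}$ and $\om_i=\om_{iR}$, so that $J_iJ_j=J_{ij}$ for $i\ne j$. By Proposition \ref{red} it suffices to study the $\fk$-module
$$\cN=\{A\ |\ A\cdot\om_a=0\text{ for all }a\in\Gamma\}.$$
Lemma \ref{hit} (ii), with $K=\pm J_{12}$, shows that no weight of $\cN_\CM$ has first coordinate $\pm3/2$. Hence $\cN_\CM$ is a sum of spin modules.

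Let $S$ be the restriction of $A(\cdot\,;\cdot,\cdot)$ to $V_{J_1}$. The map $A\mapsto S$ is equivariant for the algebra $\so(r-1)$ which fixes $J_1$. With Lemma \ref{hit} (i) we get:
\begin{enumerate}
\item[(a)] $S$ lies in a sum of half-spin submodules for $\so(r-1)$, and its cyclic sum is zero.
\item[(b)] If $A\mapsto S$ vanishes on a submodule of $\cN_\CM$, then the elements of this submodule commute with all $J_i$. Indeed, $\Spin(r)$ maps $J_1$ to every $\pm J_i$.
\end{enumerate}
We write $\Delta$ for the half-spin module of $\so(r-1)$ occurring in $V_{J_1}$.

\smallskip\noindent$\bullet$ {\em The pair $(7,16)$.} Here $V_{J_1}=\Delta\otimes\CM^2$, with $\Delta=\CM^4$ and $J_0$ acting on $\CM^2$. The only half-spin submodule of $(\Delta^*)^{\otimes3}$ is $\Lambda^3\Delta^*$. So $S$ is totally skew in its arguments from $\Delta$. Fix these arguments, and view $S$ as a trilinear form $s$ on $\CM^2$. It is symmetric in the last two variables, and its total symmetrization is zero by (a).

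Let $z_\pm$ be eigenvectors of $J_0$. Lemma \ref{hit} (i) for $\pm J_0$ gives $s(z_\mp,z_\pm,z_\pm)=0$. The vanishing of the symmetrization gives
$$s(z_\pm,z_\pm,z_\pm)=0,\qquad s(z_\mp,z_\pm,z_\pm)+2s(z_\pm,z_\mp,z_\pm)=0.$$
Thus $S=0$, and $\cN\subset V^*\otimes\fg$ by (b).

\smallskip\noindent$\bullet$ {\em The pair $(11,64)$.} Here $V_{J_1}=\Delta\otimes\CM^2$, with $\dim\Delta=16$ and $I,J,K$ acting on $\CM^2$. By Lemma \ref{hit} (iii), $A$ commutes with $I,J,K$. Hence
$$S(x\otimes u;y\otimes v,z\otimes w)=s(x,y,z;u)\det(v,w),$$
with $s$ symmetric in $y,z$. The cyclic identity for $v=u$ gives $s(x,y,z;u)=s(y,z,x;u)$, so $s$ is totally symmetric in $x,y,z$. The $\so(10)$-module $S^3\Delta^*$ is the sum of two irreducible modules, of dimensions $144$ and $672$, and contains no half-spin module. Again $S=0$ and $\cN\subset V^*\otimes\fg$.

\smallskip\noindent$\bullet$ {\em The pair $(15,128)$.} Here $\cN\not\subset V^*\otimes\fg$, but the structure is nevertheless parallel, by Proposition \ref{p15} below.

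\smallskip
Together with Examples \ref{ex1}--\ref{ex4}, this proves our main result.

\begin{ath}\label{main}
Let $r\ge5$, and let $n$ be a positive multiple of $N_0(r)$.
\begin{enumerate}
\item If $(r,n)\notin\cE$, a rank $r$ even Clifford structure on an $n$-dimensional Riemannian manifold is parallel if and only if its fundamental form is closed.
\item If $(r,n)\in\cE$, there is an $n$-dimensional Riemannian manifold with a non-parallel rank $r$ even Clifford structure whose fundamental form is closed.
\end{enumerate}
\end{ath}

The list of parallel structures in \cite[Theorem 2.14]{MS} now gives:

\begin{ecor}\label{class}
Let $r\ge5$ and $(r,n)\notin\cE$. A complete simply connected Riemannian manifold $M^n$ carries a (possibly projective) rank $r$ even Clifford structure with closed fundamental form if and only if it is a flat $\Cl^0_r$-module or appears in Table $2$. In particular, such a manifold is flat if $r\ge9$.
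\end{ecor}

\begin{center}
\begin{tabular}{|c|l|c|}\hline
$r$&$M$&$n$\\ \hline\hline
$7$&holonomy contained in $\Spin(7)$&$8$\\ \hline
$8$&arbitrary&$8$\\ \hline\hline
$5$&$\Sp(k+2)/\Sp(k)\times\Sp(2)$ or its dual&$8k$, $k\ge2$\\ \hline
$6$&$\mathrm{SU}(k+4)/\mathrm S(\mathrm U(k)\times\mathrm U(4))$ or its dual&$8k$, $k\ge3$\\ \hline
$8$&$\SO(k+8)/\SO(k)\times\SO(8)$ or its dual&$8k$, $k\ge4$\\ \hline
\end{tabular}

\smallskip
Table 2. Manifolds with closed fundamental form, $(r,n)\notin\cE$
\end{center}
\medskip

\begin{ere}
Rank $4$ reduces to Swann's theorem. There $TM=T^+\oplus T^-$, and $\Omega=\Omega^++\Omega^-$ is a sum of quaternionic $4$-forms on the two summands. The forms $d\Omega^+$ and $d\Omega^-$ have no bidegree in common, so $d\Omega=0$ makes both vanish. Suppose that each $T^\pm$ has rank $0$ or at least $12$. Then $\Omega^\pm$ has integrable kernel $T^\mp$, descends to the local leaf space, and determines the metric on $T^\pm$. So $M$ is locally a Riemannian product, and the structure is parallel by \cite{Sw}.
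\end{ere}

Two questions about the exceptional pairs remain open here.
\begin{itemize}
\item For $(r,n)\in\cE$ with $r\ge8$, is the structure parallel when all its invariant forms are closed? For the Rosenfeld planes, the first form to examine is the $8$-form $\mathrm{tr}\,(\om_{ij})^4$.
\item Theorem \ref{main} is sharp in terms of $(r,n)$. For $(8,24)$, however, our example uses three isomorphic irreducible modules. Is there also an example on a module containing both half-spin representations?
\end{itemize}

\section{Appendix. Rank 15 in dimension 128}

We keep the notation of Subsection \ref{cla}. Indices $i,j,k$ run from $1$ to $15$, and $\om_{ii}=0$.

\begin{epr}\label{p15}
If $(r,n)=(15,128)$ and $d\Omega=0$, then the structure is parallel.
\end{epr}

\begin{proof}
{\bf Step 1.} {\em The module $\cN$.} Here $V_{J_1}=\Delta$ and $V_\CM=\Delta\oplus\Delta^*$, with $\Delta\not\simeq\Delta^*$. As an $\so(14)$-module, $\Lambda^2\Delta^*=\CM^{14}\oplus\Lambda^5\CM^{14}$. The tensor product of $\Delta^*$ with either summand contains exactly one half-spin module. So $\Delta^*\otimes\Lambda^2\Delta^*$ contains two. One of them lies in $\Lambda^3\Delta^*$, because the equivariant map
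$$\Delta\ni\phi\mapsto\sum_{j\ge2}(J_j\phi\wedge\om_j)|_\Delta$$
is injective by \eqref{lin}. By (a) and (b), and since the centralizer of $\fk$ in $\so(V)$ is zero, $\cN$ contains the spin module $V$ at most once.

For $\psi\in V$, let $A^\psi$ correspond to
$$\tau(X,Y)=\sum_j\om_j(X,Y)J_j\psi+\tfrac12\big(\la\psi,X\ra Y-\la\psi,Y\ra X\big).$$
By \eqref{act}, every $p$-form $\phi$ satisfies
\begin{equation}\label{apsi}
A^\psi\cdot\phi=-\sum_j\om_j\wedge\iota_{J_j\psi}\phi-\frac p2\,\psi\wedge\phi.
\end{equation}
In particular $A^\psi\cdot\om_i=-\sum_jP_{ij}\wedge\om_j$, where $P_{ij}=J_{ij}\psi$ for $i\ne j$ and $P_{ii}=0$.

For a skew-symmetric matrix $\gamma$ of $1$-forms, put $B(\gamma)=\frac12\sum_{i<j}\gamma_{ij}\otimes J_{ij}$. Then $B(\gamma)\cdot\om_i=\sum_j\gamma_{ij}\wedge\om_j$, so $A^\psi+B(P)\in\cN$. For this element, the trace of $Y\mapsto\tau(X,Y)$ is
$$\big(15+\tfrac{127}2-\tfrac{105}2\big)\la\psi,X\ra=26\la\psi,X\ra.$$
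These elements therefore form a copy of $V$, which is all of $\cN$. By Proposition \ref{red}, locally on $M$ we have $A=A^\psi+B(\gamma)$ with smooth $\psi$ and $\gamma$. It remains to prove that $\psi=0$.

\smallskip
{\bf Step 2.} {\em Differentiation.} Let $\cI$ be the ideal generated by $\om_1,\dots,\om_{15}$, and write $\equiv$ for equality modulo $\cI$. Since $d\om_i=\sum_j(\gamma-P)_{ij}\wedge\om_j$, this ideal is differential. Moreover
$$F':=d(\gamma-P)-(\gamma-P)\wedge(\gamma-P)$$
satisfies $\sum_jF'_{ij}\wedge\om_j=0$. Lemma \ref{div} with $p=2$ gives $F'\equiv0$.

By \eqref{rot} and \eqref{apsi}, the matrix $\om=(\om_{ij})$ satisfies $d\om\equiv\gamma\wedge\om-\om\wedge\gamma-\psi\wedge\om$. With $F=d\gamma-\gamma\wedge\gamma$, differentiation gives
$$\sum_k(F_{ik}\wedge\om_{kj}+F_{jk}\wedge\om_{ik})-d\psi\wedge\om_{ij}\equiv0.$$
This is a relation among the $42$ forms indexed by the edges which meet $\{i,j,16\}$. Their system has $\kappa\le12$ by Table 1. By Lemma \ref{div}, $F_{ik}$ is a linear combination of these forms, for every $j\ne i,k$. Varying $j$, and then exchanging $i$ and $k$, we find that $F_{ik}$ is a multiple of $\om_{ik}$ modulo $\cI$.

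Next, \eqref{apsi} gives
$$dP\equiv\gamma\wedge P+P\wedge\gamma+\Xi,\qquad\Xi_{ij}=\sum_ae_a\wedge J_{ij}\xi_a\quad(i\ne j).$$
Here $\xi_a=e_a(\psi)+B(\gamma)_{e_a}\psi-\frac12\la\psi,e_a\ra\psi$ does not depend on $i,j$. Hence $0\equiv F'\equiv F-\Xi-P\wedge P$, and at every point
\begin{equation}\label{pp}
(P\wedge P)_{ij}+\Xi_{ij}\in\mathrm{span}(\om_{ij},\om_1,\dots,\om_{15}).
\end{equation}

\smallskip
{\bf Step 3.} {\em Restriction.} Let $U=\ker(J_{12}-\zeta J_{34})$, with $\zeta=\pm1$. The forms $\Xi_{12}-\zeta\Xi_{34}$ and $\om_1,\dots,\om_4$ vanish on $U$. By \eqref{pp}, the restriction $\Theta$ of $(P\wedge P)_{12}-\zeta(P\wedge P)_{34}$ to $U$ is a linear combination of $\om_{12},\om_5,\dots,\om_{15}$.

We compute $\Theta$ from $(P\wedge P)_{ij}=\sum_{k\ne i,j}J_{ik}\psi\wedge J_{kj}\psi$. The terms with $k\le4$ involve only the component of $\psi$ in $U$. They cancel, because $J_{32}=-\zeta J_{14}$ and $J_{42}=\zeta J_{13}$ on $U$. The terms with $k\ge5$ involve only the component $u$ of $\psi$ in $U^\perp$. Using $J_{ki}=J_{1k}J_{1i}$ for $i=2,3,4$, we obtain
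$$\Theta=\sum_{k=5}^{15}J_{1k}\,\chi\,J_{1k}^{-1},\qquad\chi=u\wedge J_{12}u+\zeta J_{13}u\wedge J_{14}u\in\so(U^\perp).$$
Conjugate by $J_1$, which exchanges $U$ and $U^\perp$ and satisfies $J_1J_{1k}=-J_k$. This gives
$$L(\chi):=\sum_{k=5}^{15}J_k\,\chi\,J_k^{-1}\in W:=\mathrm{span}(J_{12},J_5,\dots,J_{15})|_{U^\perp}.$$
The operator $L$ is a sum of eleven commuting involutions. Its eigenvalues are odd integers, so it is invertible. It also preserves $W$, whence $\chi\in W$.

Every element of $W$ has the form $aJ_{12}+bJ$, where $J$ is a complex structure in the span of $J_5,\dots,J_{15}$. The involution $J_{12}J$ anti-commutes with $J_{13}$, so it is traceless on the $64$-dimensional space $U^\perp$. Non-zero elements of $W$ therefore have rank at least $32$. But $\chi$ has rank $4$ if $u\ne0$, since $u,J_{12}u,J_{13}u,J_{14}u$ are orthogonal. Thus $u=0$. This holds for both values of $\zeta$, so $\psi=0$.
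\end{proof}

\end{document}
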